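\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmIV}{Theorem IV}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{(\emph{\alph{enumi}})}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\Dsh}{\mathcal{D}}
\newcommand{\Fsh}{\mathcal{F}}
\newcommand{\Nsh}{\mathcal{N}}
\newcommand{\Ash}{\mathcal{A}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
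\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Mb}{\overline{M}}

\begin{document}

\title[Twisted cup products on homogeneous varieties]{Twisted cup products on homogeneous varieties and a cohomological construction of all components of a tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_1,\ldots,E_k$ and $E$ be irreducible homogeneous bundles on $X=G/P$, with nonzero cohomology in degrees $d_1,\ldots,d_k$ and $d=\sum d_i$. A $k$-linear differential operator $D$ induces a twisted cup product
$$H^{d_1}(X,E_1)\otimes\cdots\otimes H^{d_k}(X,E_k)\xrightarrow{\ \cup_D\ } H^d(X,E).$$
We determine which maps arise in this way. The answer depends on a single Schubert structure constant $c$. If $c=0$ every twisted cup product vanishes. If $c\neq0$ every linear map is a twisted cup product, and every $G$-homomorphism comes from an invariant operator. Thus Bott's theorem constructs every component of a tensor product, with its whole multiplicity space, in all degrees allowed by Schubert calculus. By a theorem of Dimitrov and Roth, the ordinary cup product of line bundles reaches only certain PRV components of multiplicity one. We prove the same dichotomy for every morphism of flag varieties. As an application, each nonzero Schubert structure constant gives a bound on tensor product multiplicities by weight multiplicities of simple highest weight modules.
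\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main problems}
Let $G$ be a simply connected semisimple group over $\CC$, let $P$ be a parabolic subgroup containing a Borel subgroup $B$, and let $X=G/P$. Consider irreducible homogeneous vector bundles $E_1,\ldots,E_k$ and $E$ on $X$, each with some nonzero cohomology. By the Borel--Weil--Bott theorem each has exactly one nonzero cohomology group, and this group is irreducible:
$$H^{d_i}(X,E_i)\cong V_{\mu_i}^*,\qquad H^d(X,E)\cong V_\mu^*.$$
Suppose that $d=d_1+\cdots+d_k$. A $k$-linear differential operator $D\colon E_1\times\cdots\times E_k\to E$ is in particular a multilinear map of sheaves, so it induces a map
\begin{equation}\label{eq:cup}
H^{d_1}(X,E_1)\otimes\cdots\otimes H^{d_k}(X,E_k)\xrightarrow{\ \cup_D\ } H^d(X,E).
\end{equation}
We call \eqref{eq:cup} a \emph{twisted cup product}. If $D$ is $G$-invariant, its dual is a $G$-homomorphism
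\begin{equation}\label{eq:dual}
V_\mu\longrightarrow V_{\mu_1}\otimes\cdots\otimes V_{\mu_k}.
\end{equation}

When $P=B$, $E=E_1\otimes\cdots\otimes E_k$, and $D$ is multiplication, \eqref{eq:cup} is the ordinary cup product. Dimitrov and Roth \cite{DR} studied this case in order to construct components of tensor products from higher cohomology. They characterized the nonzero cup products by a condition on inversion sets, and showed that the resulting components are generalized PRV components of multiplicity one. Most components are therefore missed.

In degree zero this limitation is familiar, and so is the remedy. Multiplication of sections yields only the Cartan component, while further components come from differential operators such as transvectants and Gaussian maps \cite{Ku}. We ask what differential operators yield in higher degree.

\medskip
\noindent{\bf Problem I.} For which $E_1,\ldots,E_k$ and $E$ is there an operator $D$ with $\cup_D\neq0$?

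\medskip
\noindent{\bf Problem II.} Which homomorphisms \eqref{eq:dual} come from invariant operators?

\medskip
Both problems are solved below, for all $G$, $P$, and $k$, with no restriction on the weights.

\subsection{Solution of Problem I}\label{sec:setup}
Let $W^P$ be the set of minimal length representatives of the cosets $wW_P$ in the Weyl group $W$. For $w\in W^P$ let $X_w$ and $\Omega_w$ be the Schubert varieties of dimension $\ell(w)$ and of codimension $\ell(w)$. The irreducible homogeneous bundles with nonzero cohomology are the bundles $E_{w,\mu}$ of highest weight $w^{-1}\cdot\mu$, where $w\in W^P$, $\mu$ is dominant, and the dot denotes the affine action. The cohomology of $E_{w,\mu}$ is $V_\mu^*$, in degree $\ell(w)$.

Write $E_i=E_{w_i,\mu_i}$ and $E=E_{w,\mu}$. Since $\ell(w)=\sum\ell(w_i)$, we have the Schubert structure constant
\begin{equation}\label{eq:c}
c=\int_X[\Omega_{w_1}]\cdots[\Omega_{w_k}]\cdot[X_w].
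\end{equation}

\begin{thmI}\leavevmode
\begin{enumerate}
\item If $c=0$ then $\cup_D=0$ for every operator $D$, invariant or not.
\item If $c\neq0$ then every linear map between the two sides of \eqref{eq:cup} is equal to $\cup_D$ for some $D$.
\end{enumerate}
\end{thmI}

In particular the answer to Problem I is independent of $\mu_1,\ldots,\mu_k$ and $\mu$.

\subsection{Solution of Problem II}
The operators in Theorem I(\emph{b}) can be written down, and the number $c$ appears in their effect on cohomology.

\begin{thmII}
There are $G$-isomorphisms $\beta_{w,\mu}\colon V_\mu^*\to H^{\ell(w)}(X,E_{w,\mu})$, each depending only on $(w,\mu)$, with the following property. To every linear map $\varphi\colon V_{\mu_1}^*\otimes\cdots\otimes V_{\mu_k}^*\to V_\mu^*$ one can attach an operator $D_\varphi$, linearly and $G$-equivariantly in $\varphi$, so that
$$\cup_{D_\varphi}\bigl(\beta_{w_1,\mu_1}(a_1)\otimes\cdots\otimes\beta_{w_k,\mu_k}(a_k)\bigr)=c\;\beta_{w,\mu}\bigl(\varphi(a_1\otimes\cdots\otimes a_k)\bigr).$$
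Hence, if $c\neq0$, every homomorphism \eqref{eq:dual} comes from an invariant operator.
\end{thmII}

So any one nonzero Schubert structure constant gives a cohomological construction of the entire decomposition of every tensor product of $k$ irreducible modules. For $P=B$, the components of \cite{DR} are those for which the operator can be taken of order zero.

\subsection{Morphisms of homogeneous varieties}\label{sec:morph}
Twisted cup products are restrictions along the diagonal $X\to X^k$, and the dichotomy is not special to that map. Let $\hat X=\hat G/\hat P$ be a second flag variety and let $f\colon X\to\hat X$ be any morphism. Objects attached to $\hat G$ carry a hat. Put $\hat E=E_{\hat w,\hat\mu}$ and $E=E_{w,\mu}$, and let $\Dsh$ be the sheaf on $X$ of differential operators from $f^{-1}\hat E$ to $E$. We now allow $j=\ell(w)-\ell(\hat w)$ to be any non-negative integer. Cup product with classes in $H^j(X,\Dsh)$ defines a map
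\begin{equation}\label{eq:Theta}
\Theta\colon H^j(X,\Dsh)\longrightarrow\Hom\bigl(H^{\ell(\hat w)}(\hat X,\hat E),\,H^{\ell(w)}(X,E)\bigr).
\end{equation}

\begin{thmIII}
Let $\gamma=f^*[\hat\Omega_{\hat w}]\cdot[X_w]\in H^*(X,\CC)$.
\begin{enumerate}
\item If $\gamma=0$ then $\Theta=0$.
\item If $\gamma\neq0$ then $\Theta$ is surjective. If moreover $f$ is equivariant for a homomorphism $G\to\hat G$, then $\Theta$ is surjective on $G$-invariants.
\end{enumerate}
\end{thmIII}

This solves both problems for branching from $\hat G$ to $G$, and for products whose degrees do not add up to $d$.

\subsection{Representation-theoretic implications}
Let $M(\lambda)$ be the Verma module of highest weight $\lambda$ and $\Mb(\lambda)$ its simple quotient. Invariant operators on $G/B$ correspond to singular vectors in Verma modules. We show that the effect of an operator on cohomology depends only on the image of its singular vector in the simple quotient. This compares finite-dimensional multiplicities with infinite-dimensional ones.

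\begin{thmIV}
Let $P=B$, and put $\lambda_i=w_i^{-1}\cdot\mu_i$ and $\lambda=w^{-1}\cdot\mu$. If $c\neq0$ then
\begin{align*}
\mult(V_\mu,V_{\mu_1}\otimes\cdots\otimes V_{\mu_k})
&\leq\dim\Hom_{\gl}\bigl(M(\lambda),\Mb(\lambda_1)\otimes\cdots\otimes\Mb(\lambda_k)\bigr)\\
&\leq\dim\bigl(\Mb(\lambda_2)\otimes\cdots\otimes\Mb(\lambda_k)\bigr)_{\lambda-\lambda_1},
\end{align*}
where the subscript denotes a weight space.
\end{thmIV}

For $k=2$ and $w_1=w_2=w=e$ this is the classical bound of a tensor product multiplicity by a weight multiplicity \cite{PRV}. Theorem IV provides one such bound for each nonzero Schubert structure constant. The first inequality also holds for branching (Theorem \ref{thm:simple}).

\subsection{Other results}
All four theorems rest on a geometric description of the classes in Bott's theorem (Theorem \ref{thm:bott}). Every class in $H^{\ell(w)}(X,E_{w,\mu})$ is obtained by applying an invariant differential operator to $[\Omega_w]\otimes a$, where $a\in V_\mu^*$ and $[\Omega_w]$ is regarded as a Hodge class. A second invariant operator reverses the process. In particular every such class vanishes on the complement of any translate of $\Omega_w$.

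\subsection{Relation with existing results}
The closest earlier work is \cite{DR}. It proves Theorem I(\emph{a}) for the ordinary cup product of line bundles, by a different method, and it bounds multiplicities by partition functions whenever $c\neq0$. Francone and Ressayre \cite{FR} showed that $c=1$ under the inversion set condition of \cite{DR}. Ordinary pullbacks of line bundles along embeddings of flag varieties were studied by Tsanov \cite{Ts}.

The operators of \S\ref{sec:split} are not new. They come from the splitting of the de Rham complex by Bernstein, Gelfand, and Gelfand \cite{BGG}, and their construction from the Casimir element follows \v Cap and Sou\v cek \cite{CS}. The idea of forming $D_\varphi$ from them and the wedge product is due to Calderbank and Diemer \cite{CD}. For trivial coefficients the matching of Lie algebra cohomology with Schubert classes is Kostant's \cite{Ko2}, and the weight computation in Lemma \ref{lem:key} is the one underlying Kempf's Grothendieck--Cousin complex \cite{Ke}. Cycles in a flag variety also govern cup products on compact locally symmetric spaces, by work of Venkataramana \cite{Ve}. We know of no earlier statement of Theorems I--IV for operators of positive order in positive degree.

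Our results construct the components that exist, but they do not decide which components exist. In particular they do not settle the exceptional cases of the saturation conjecture, which is proved in type $A$ in \cite{KT} and in type $D$ in the preprint \cite{OAI}.

\section{Notation and background results}

\subsection{Notation and conventions}
Fix a maximal torus $T\subseteq B$. The roots of $B$ form the set $\Delta^+$ of positive roots, $B^-$ is the opposite Borel subgroup, and $w\cdot\lambda=w(\lambda+\rho)-\rho$. We write $\lambda\geq\lambda'$ if $\lambda-\lambda'$ is a sum of positive roots. Let $\gn$ be the nilradical of the Lie algebra of $P$, and let $\Delta_L$ be the root system of the Levi subgroup containing $T$. An element $w$ lies in $W^P$ exactly when $w\Delta_L^+\subseteq\Delta^+$. We set
$$X_w=\overline{BwP/P},\qquad\Omega_w=\overline{B^-wP/P},\qquad n=\dim X.$$
The classes $[\Omega_w]$ form a basis of $H^*(X,\CC)$, and the classes $[X_w]$ form the dual basis. The sheaf of $p$-forms on $X$ is denoted by $\Ash^p$. Sheaf cohomology is taken in the Zariski topology.

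\subsection{The theorems of Bott and Kostant}\label{sec:kostant}
Let $F_\nu$ be the irreducible $P$-module of highest weight $\nu$, and let $E_\nu=G\times_PF_\nu^*$. Thus $E_{w,\mu}=E_{w^{-1}\cdot\mu}$. For $P=B$ we write $L_\nu$ for $E_\nu$. Bott's theorem \cite{Bo} says that $H^i(X,E_{w,\mu})$ is $V_\mu^*$ for $i=\ell(w)$ and is zero otherwise.

The chain complex $\Lambda^\bullet\gn\otimes V_\mu^*$ computing $H_\bullet(\gn,V_\mu^*)$ is a complex of $P$-modules. Let $B_p\subseteq Z_p\subseteq C_p$ be its boundaries, cycles, and chains in degree $p$. We use Kostant's theorem \cite[Theorems 5.7 and 5.14]{Ko1} in the following dual form, where norms come from the Killing form.

\smallskip
\noindent(K1) As a $P$-module, $Z_p/B_p$ is the direct sum of the $F_{w^{-1}\cdot\mu}^*$ over $w\in W^P$ with $\ell(w)=p$.

\smallskip
\noindent(K2) Every composition factor $F_\nu^*$ of $B_p$ or of $C_p/Z_p$ satisfies $|\nu+\rho|\neq|\mu+\rho|$.

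\smallskip
The Lie algebra $\gl$ acts by differential operators on the sheaf of sections of any homogeneous bundle. Hence so does the Casimir element $\kappa\in U(\gl)$. It acts on the sheaf $E_\nu$, and on the module $V_\nu^*$ when $\nu$ is dominant, by the scalar $\kappa(\nu)=|\nu+\rho|^2-|\rho|^2$.

\subsection{Supports and Hodge classes}\label{sec:supports}
Let $\Fsh$ be a sheaf of vector spaces on $X$ and let $Z\subseteq X$ be closed. A class in $H^i(X,\Fsh)$ is \emph{supported on $Z$} if it comes from $H^i_Z(X,\Fsh)$, or equivalently if it restricts to zero on $X\setminus Z$. Maps of sheaves preserve supports. The cup product of classes supported on $Z$ and $Z'$ is supported on $Z\cap Z'$, so it vanishes when $Z\cap Z'$ is empty.

The cup product and the wedge product make $\bigoplus_pH^p(X,\Ash^p)$ a ring. After a rescaling in each degree, Hodge theory identifies this ring with $H^*(X,\CC)$, compatibly with pullbacks. Under this identification the class $[Z]\in H^p(X,\Ash^p)$ of a subvariety of codimension $p$ is supported on $Z$ \cite{Gr}. Since $G$ is connected, it acts trivially on $H^p(X,\Ash^p)$.

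\subsection{Differential operators}\label{sec:diff}
Let $f\colon X\to\hat X$ be a morphism, and let $\hat E$ and $E$ be vector bundles on $\hat X$ and $X$. A \emph{differential operator} from $f^{-1}\hat E$ to $E$ is a map of sheaves which, in local frames and coordinates, has the form
$$\sigma\longmapsto\sum_Ia_I\cdot\bigl((\partial^I\sigma)\circ f\bigr),$$
where the sum is finite and the $a_I$ are matrices of regular functions on $X$. These operators form a sheaf $\Dsh$ on $X$. By the chain rule, such operators can be composed with differential operators on $\hat X$ and on $X$. The map \eqref{eq:Theta} sends $D$ to $a\mapsto D\cup f^{-1}a$, using the pairing $\Dsh\times f^{-1}\hat E\to E$.

If $f$ is the diagonal $X\to X^k$ and $\hat E=E_1\boxtimes\cdots\boxtimes E_k$, then global sections of $\Dsh$ are the same as $k$-linear differential operators. The K\"unneth isomorphism then identifies $\Theta(D)$ with $\cup_D$.

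\subsection{Invariant operators and Verma modules}\label{sec:verma}
In this subsection $P=B$. Let $q\colon G\to X$ be the projection. For $U\subseteq X$ open, $\gl$ and $B$ act on $\Osh(q^{-1}U)$ by right translation. If $N$ is a finite-dimensional $B$-module, put $\Ind N=U(\gl)\otimes_{U(\gb)}N$ and $\Nsh=G\times_BN^*$. Then
\begin{equation}\label{eq:sections}
\Nsh(U)=\Hom_B\bigl(N,\Osh(q^{-1}U)\bigr)=\Hom_{\gl}\bigl(\Ind N,\Osh(q^{-1}U)\bigr).
\end{equation}
In particular $L_\lambda(U)=\Hom_{\gl}(M(\lambda),\Osh(q^{-1}U))$.

Let $\iota\colon G\to\hat G$ be a homomorphism with $\iota(B)\subseteq\hat B$ and $\iota(T)\subseteq\hat T$, and let $f\colon G/B\to\hat G/\hat B$ be the induced map. If $u\in M(\hat\lambda)$ is a $B$-eigenvector of weight $\lambda$, then
\begin{equation}\label{eq:Du}
D^u\colon f^{-1}L_{\hat\lambda}\longrightarrow L_\lambda,\qquad \sigma\longmapsto\sigma(u)\circ\iota
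\end{equation}
is a $G$-invariant differential operator. Every invariant operator arises from a unique $u$. Indeed, it is determined by its value at the base point, which is a $B$-eigenfunctional on the jets of $L_{\hat\lambda}$, and $M(\hat\lambda)$ is the space of all functionals on jets of finite order. See \cite{KP} for this standard duality.

\section{Bott classes and Schubert classes}\label{sec:bott}

Throughout this section we fix a dominant weight $\mu$ and an integer $p$, and we write $E_w=E_{w,\mu}$. The letters $u$ and $w$ denote elements of $W^P$ of length $p$.

\subsection{The operators $s_w$ and $\pi_w$}\label{sec:split}
Give $\Fsh=\Ash^p\otimes V_\mu^*$ the diagonal action of $G$. Since the cotangent space of $X$ at the base point is $\gn$, we have $\Fsh=G\times_PC_p$.

\begin{proposition}\label{prop:split}
There are $G$-invariant differential operators
$$s=(s_w)\colon\bigoplus_wE_w\longrightarrow\Fsh\qquad\text{and}\qquad\pi=(\pi_w)\colon\Fsh\longrightarrow\bigoplus_wE_w$$
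which induce mutually inverse isomorphisms between $\bigoplus_wH^p(X,E_w)$ and $H^p(X,\Fsh)=H^p(X,\Ash^p)\otimes V_\mu^*$.
\end{proposition}

\begin{proof}
Let $\mathcal B\subseteq\mathcal Z\subseteq\Fsh$ be the homogeneous subbundles associated to $B_p\subseteq Z_p\subseteq C_p$. By (K1) we have $\mathcal Z/\mathcal B=\bigoplus_wE_w$, and $\kappa$ acts on this sheaf by the scalar $\kappa(\mu)$. By (K2) the sheaves $\mathcal B$ and $\Fsh/\mathcal Z$ have finite $\kappa$-stable filtrations on whose quotients $\kappa$ acts by scalars different from $\kappa(\mu)$. So there is a polynomial $Q$ with $Q(\kappa(\mu))=1$ such that $Q(\kappa)$ annihilates both $\mathcal B$ and $\Fsh/\mathcal Z$.

Thus $Q(\kappa)$ maps $\Fsh$ into $\mathcal Z$. Let $\pi$ be this map followed by the projection to $\mathcal Z/\mathcal B$. Since $Q(\kappa)$ kills $\mathcal B$, its restriction to $\mathcal Z$ induces a map $s\colon\mathcal Z/\mathcal B\to\Fsh$. Locally $s$ is $Q(\kappa)$ composed with an $\Osh$-linear splitting of $\mathcal Z\to\mathcal Z/\mathcal B$, so it is a differential operator. Both maps are invariant.

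The composite $\pi s$ is the action of $Q(\kappa)^2$ on $\mathcal Z/\mathcal B$, which is the identity. The composite $s\pi$ is the action of $Q(\kappa)^2$ on $\Fsh$. The $G$-module $H^p(X,\Fsh)$ is a sum of copies of $V_\mu^*$, so $s\pi$ induces the identity on it.
\end{proof}

\subsection{Key Lemma}
The next lemma shows that supports distinguish the bundles $E_w$, although their cohomology groups are isomorphic as $G$-modules.

\begin{lemma}\label{lem:key}
If $u\neq w$, then every class in $H^p(X,E_w)$ supported on $\Omega_u$ is zero.
\end{lemma}

\begin{proof}
Put $\lambda=w^{-1}\cdot\mu$. We first bound the $T$-weights of $H^p_{\Omega_u}(X,E_w)$.

Let $U$ be the translate by $u$ of the open $B^-$-orbit in $X$. It is $T$-equivariantly a vector space, with weights $u(\Delta^-\setminus\Delta_L)$. The intersection $O=U\cap\Omega_u$ is the cell $B^-uP/P$, and it is the linear subspace spanned by the negative weights. Since $u\Delta_L^-\subseteq\Delta^-$, the normal space $N$ of $O$ has weights $\Delta^+\cap u\Delta^-$. The sum of these weights is $\rho-u\rho$.

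The closed set $\Omega_u\setminus U$ has codimension greater than $p$, and $E_w$ is locally free on a smooth variety. Hence $H^p_{\Omega_u\setminus U}(X,E_w)=0$, and restriction gives an injection
$$H^p_{\Omega_u}(X,E_w)\hookrightarrow H^p_O(U,E_w)\cong E_w|_{uP}\otimes\CC[O]\otimes\Sym N\otimes\det N$$
of $T$-modules. The weights of $\CC[O]$ and of $\Sym N$ are $\geq0$. The weights of the fibre $E_w|_{uP}$ are the $-u\eta$, where $\eta$ is a weight of $F_\lambda$. They are $\geq-u\lambda$, because $\lambda-\eta$ is a sum of elements of $\Delta_L^+$ and $u\Delta_L^+\subseteq\Delta^+$. Therefore every weight of $H^p_{\Omega_u}(X,E_w)$ is
$$\geq-u\lambda+\rho-u\rho=-\,u\cdot\lambda.$$

Now consider the map $H^p_{\Omega_u}(X,E_w)\to H^p(X,E_w)=V_\mu^*$. It commutes with $T$, and also with $\gl$, because $\gl$ acts by endomorphisms of the sheaf $E_w$. If the map is nonzero, it is surjective by irreducibility. Then $-\mu$ is a weight of its source, so $\mu\leq u\cdot\lambda=(uw^{-1})\cdot\mu$. As $\mu+\rho$ is regular and dominant, this forces $u=w$.
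\end{proof}

\subsection{A geometric form of Bott's theorem}
Define
$$\beta_{w,\mu}\colon V_\mu^*\longrightarrow H^p(X,E_w),\qquad\beta_{w,\mu}(a)=\pi_w\bigl([\Omega_w]\otimes a\bigr).$$

\begin{theorem}\label{thm:bott}
Let $a\in V_\mu^*$.
\begin{enumerate}
\item For $\eta\in H^p(X,\Ash^p)$ we have $\pi_w(\eta\otimes a)=\bigl(\int_X\eta\cdot[X_w]\bigr)\,\beta_{w,\mu}(a)$.
\item We have $s_w\beta_{w,\mu}(a)=[\Omega_w]\otimes a$, and $\beta_{w,\mu}$ is an isomorphism of $G$-modules.
\item For every $g\in G$, every class in $H^p(X,E_w)$ is supported on $g\Omega_w$.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $[\Omega_u]\otimes a$ is supported on $\Omega_u$, and $\pi_w$ is a map of sheaves. By Lemma \ref{lem:key}, $\pi_w([\Omega_u]\otimes a)=0$ for $u\neq w$. Expanding $\eta$ in the Schubert basis gives (\emph{a}).

By Proposition \ref{prop:split} and (\emph{a}),
$$[\Omega_w]\otimes a=\sum_us_u\pi_u\bigl([\Omega_w]\otimes a\bigr)=s_w\beta_{w,\mu}(a).$$
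So $\beta_{w,\mu}$ is injective. It is equivariant because $[\Omega_w]$ is $G$-invariant, and its target is irreducible. This proves (\emph{b}).

Finally $[\Omega_w]=[g\Omega_w]$ is supported on $g\Omega_w$. Hence so is $\beta_{w,\mu}(a)$, and every class has this form by (\emph{b}). This proves (\emph{c}).
\end{proof}

\section{Proof of Theorem III}

We use the notation of \S\ref{sec:morph}, with $d=\ell(w)$ and $\hat d=\ell(\hat w)$. Let $\hat s$ and $\hat\beta$ be the maps of \S\ref{sec:bott} for $(\hat w,\hat\mu)$, and let $s_w$, $\pi_w$, and $\beta$ be those for $(w,\mu)$.

\subsection{Proof of vanishing}
Suppose that $\gamma=0$. Apply Kleiman's theorem \cite{Kl} to $f|_{X_w}$ and $\hat\Omega_{\hat w}$. For general $g\in\hat G$, the set $f^{-1}(g\hat\Omega_{\hat w})\cap X_w$ is either empty or of pure dimension $j$. In the second case $\gamma$ is represented by a positive combination of its components, since proper intersections have positive multiplicities \cite[Chapters 7 and 8]{Fu}. Such a class is nonzero because $X$ is projective. So we can choose $g$ for which $Z=f^{-1}(g\hat\Omega_{\hat w})$ is disjoint from $X_w$.

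Let $D\in H^j(X,\Dsh)$ and $\hat a\in H^{\hat d}(\hat X,\hat E)$. By Theorem \ref{thm:bott}(\emph{c}), $\hat a$ is supported on $g\hat\Omega_{\hat w}$. Hence $f^{-1}\hat a$ is supported on $Z$, and so is $\Theta(D)\hat a$. Write $\Theta(D)\hat a=\beta(a)$ with $a\in V_\mu^*$. Applying $s_w$ and Theorem \ref{thm:bott}(\emph{b}), we find that $[\Omega_w]\otimes a$ is supported on $Z$.

The class $[X_w]$ is supported on $X_w$, which does not meet $Z$. Therefore
$$0=[X_w]\cdot\bigl([\Omega_w]\otimes a\bigr)=[\mathrm{pt}]\otimes a\quad\text{in }H^n(X,\Ash^n)\otimes V_\mu^*.$$
So $a=0$, which proves part (\emph{a}).\qed

\subsection{Proof of surjectivity}
Let $\varphi\colon V_{\hat\mu}^*\to V_\mu^*$ be any linear map. Pulling back forms and applying $\varphi$ to the coefficients gives a map of sheaves
$$f^*\otimes\varphi\colon f^{-1}\bigl(\hat\Ash^{\hat d}\otimes V_{\hat\mu}^*\bigr)\longrightarrow\Ash^{\hat d}\otimes V_\mu^*.$$
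For a local section $\omega$ of $\Ash^j$, the rule
$$\sigma\longmapsto\pi_w\bigl(\omega\wedge(f^*\otimes\varphi)(\hat s\,\sigma)\bigr)$$
is a local section of $\Dsh$, by \S\ref{sec:diff}. This defines a map $\Ash^j\to\Dsh$ of sheaves of vector spaces. For $h\in H^j(X,\Ash^j)$, let $D_{\varphi,h}\in H^j(X,\Dsh)$ be the image of $h$.

Let $a\in V_{\hat\mu}^*$. By Theorem \ref{thm:bott}(\emph{b}) on $\hat X$ we have $\hat s\hat\beta(a)=[\hat\Omega_{\hat w}]\otimes a$. Naturality of cup products and Theorem \ref{thm:bott}(\emph{a}) on $X$ now give
\begin{equation}\label{eq:formula}
\Theta(D_{\varphi,h})\,\hat\beta(a)=\pi_w\bigl(h\cdot f^*[\hat\Omega_{\hat w}]\otimes\varphi(a)\bigr)=\Bigl(\int_Xh\cdot\gamma\Bigr)\,\beta(\varphi(a)).
\end{equation}
If $\gamma\neq0$, Poincar\'e duality provides $h$ with $\int_Xh\cdot\gamma=1$. Then $\Theta(D_{\varphi,h})=\beta\varphi\hat\beta^{-1}$. Since $\varphi$ is arbitrary, $\Theta$ is surjective.

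If $f$ and $\varphi$ are $G$-equivariant, so is the map $\Ash^j\to\Dsh$. As $h$ is invariant, so is $D_{\varphi,h}$. This completes the proof of Theorem III.\qed

\section{Proof of Theorems I and II and corollaries}

\subsection{Proof of Theorems I and II}
Let $f$ be the diagonal $X\to X^k$, and put $\hat w=(w_1,\ldots,w_k)$. Then $j=0$ and $\gamma=c\,[\mathrm{pt}]$. By \S\ref{sec:diff}, Theorem I is a special case of Theorem III.

For Theorem II, let $s_i\colon E_i\to\Ash^{d_i}\otimes V_{\mu_i}^*$ be the operator of \S\ref{sec:split} for $(w_i,\mu_i)$, and define
\begin{equation}\label{eq:Dphi}
D_\varphi(\sigma_1,\ldots,\sigma_k)=\pi_w\bigl(\varphi(s_1\sigma_1\wedge\cdots\wedge s_k\sigma_k)\bigr).
\end{equation}
Here the wedge product acts on the forms and $\varphi$ acts on their coefficients. This operator depends linearly and equivariantly on $\varphi$. By Theorem \ref{thm:bott}(\emph{b}), its twisted cup product sends $\beta_{w_1,\mu_1}(a_1)\otimes\cdots\otimes\beta_{w_k,\mu_k}(a_k)$ to
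$$\pi_w\bigl([\Omega_{w_1}]\cdots[\Omega_{w_k}]\otimes\varphi(a_1\otimes\cdots\otimes a_k)\bigr).$$
By Theorem \ref{thm:bott}(\emph{a}) this is $c\,\beta_{w,\mu}(\varphi(a_1\otimes\cdots\otimes a_k))$.\qed

\subsection{Corollaries and examples}
Theorem II shows that the operators \eqref{eq:Dphi} do not degenerate, which is not apparent from their definition.

\begin{corollary}
If $c\neq0$ then $D_\varphi\neq0$ for every $\varphi\neq0$.
\end{corollary}

Next take $f$ to be the identity in Theorem III. Since $[\Omega_u]\cdot[X_w]\neq0$ exactly when $u\leq w$, differential operators detect the Bruhat order.

\begin{corollary}
Let $u,w\in W^P$ with $\ell(u)\leq\ell(w)$, let $\nu$ and $\mu$ be dominant, and let $\Dsh$ be the sheaf of differential operators from $E_{u,\nu}$ to $E_{w,\mu}$. The map
$$H^{\ell(w)-\ell(u)}(X,\Dsh)\longrightarrow\Hom\bigl(H^{\ell(u)}(X,E_{u,\nu}),H^{\ell(w)}(X,E_{w,\mu})\bigr)$$
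is surjective if $u\leq w$, and is zero otherwise.
\end{corollary}

\begin{example}[The ordinary cup product]
Let $P=B$, and suppose that $\lambda=\sum\lambda_i$ in the notation of Theorem IV. The $\lambda$-weight space of $M(\lambda_1)\otimes\cdots\otimes M(\lambda_k)$ is a line, so by \S\ref{sec:verma} every invariant operator is a multiple of multiplication. Theorems I and II then say that the cup product is nonzero exactly when $c\neq0$ and $V_\mu$ occurs in $V_{\mu_1}\otimes\cdots\otimes V_{\mu_k}$. They also show that the multiplicity is one in that case. These facts were first proved in \cite{DR}.
\end{example}

\begin{example}
Let $G=\mathrm{SL}_2$, $w_1=e$, and $w_2=w\neq e$, so that $c=1$. For each component $V_m$ of $V_a\otimes V_b$ we obtain a surjection
$$H^0(\PP^1,\Osh(a))\otimes H^1(\PP^1,\Osh(-b-2))\longrightarrow H^1(\PP^1,\Osh(-m-2))$$
induced by an invariant operator of order $(a-b+m)/2$. The order is zero only for $m=b-a$.
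\end{example}

\begin{example}
Let $G=\mathrm{SL}_3$ and $P=B$, with simple roots $\alpha_1,\alpha_2$ and simple reflections $r_1,r_2$. Take $w_1=w_2=r_1$ and $w=r_2r_1$, so that $c=1$, and take $\mu_1=\mu_2=\mu=0$. Then $\lambda_1=\lambda_2=-\alpha_1$ and $\lambda=-2\alpha_1-\alpha_2$. A generator $\xi$ of $H^1(X,L_{-\alpha_1})$ has ordinary square zero.

Let $v$ be a highest weight vector of $M(-\alpha_1)$ and let $y_2$ be a root vector for $-\alpha_2$. The singular vectors of weight $\lambda$ in $M(-\alpha_1)\otimes M(-\alpha_1)$ are the multiples of $y_2v\otimes v-v\otimes y_2v$. The corresponding operator $D$ is the Wronskian along the fibres of the $\PP^1$-fibration attached to $\alpha_2$. By Theorem II, $\xi\cup_D\xi$ generates $H^2(X,L_\lambda)$. This reflects the relation $[\Omega_{r_1}]^2=[\Omega_{r_2r_1}]$.
\end{example}

\section{Simple highest weight modules and bounds on multiplicities}

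In this section all parabolic subgroups are Borel subgroups.

\subsection{A vanishing lemma}
Work in the category of $\gl$-modules that are direct sums of weight spaces with integral weights. Regard $\CC[G]$ as an object through right translation, and put
$$h^i(K)=\Ext^i(K,\CC[G]).$$

\begin{lemma}\label{lem:ext}
Let $N$ be a finite-dimensional $B$-module. Then $h^i(\Ind N)\cong H^i(X,\Nsh)$. A $\gl$-homomorphism $\Ind N'\to\Ind N$ induces a map of sheaves $\Nsh\to\Nsh'$ by \eqref{eq:sections}, and the isomorphisms are compatible with these maps.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many translates of the big cell. Their preimages form an affine cover of the affine variety $G$. The \v Cech complex $\check C^\bullet$ of $\Osh_G$ for this cover is therefore a resolution of $\CC[G]$, and it consists of objects of our category.

If $U$ is an intersection of members of the cover, then $q^{-1}U\cong U\times B$. So $\Osh(q^{-1}U)\cong\Osh(U)\otimes\CC[B]$ is an injective rational $B$-module. By Shapiro's lemma, and the agreement of $(\gb,T)$-cohomology with rational $B$-cohomology in characteristic zero,
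$$\Ext^i\bigl(\Ind N,\Osh(q^{-1}U)\bigr)=H^i\bigl(B,N^*\otimes\Osh(q^{-1}U)\bigr)=0\qquad\text{for }i>0.$$
Hence $h^\bullet(\Ind N)$ is the cohomology of $\Hom_{\gl}(\Ind N,\check C^\bullet)$, naturally for $\gl$-homomorphisms. By \eqref{eq:sections} this is the \v Cech complex of $\Nsh$.
\end{proof}

\begin{lemma}\label{lem:radical}
Let $\mu$ be dominant, let $w\in W$, and let $R$ be the maximal proper submodule of $M(w^{-1}\cdot\mu)$. Then $h^i(R)=0$ for $i\leq\ell(w)$, and $h^i(\Mb(w^{-1}\cdot\mu))=0$ for $i<\ell(w)$.
\end{lemma}

\begin{proof}
We use descending induction on $\ell(w)$. The module $R$ has finite length, and its composition factors are of the form $\Mb(z^{-1}\cdot\mu)$ with $\ell(z)>\ell(w)$ \cite[\S\S5.1--5.2]{Hu}. So the second assertion for these $z$ gives the first assertion for $w$.

By Lemma \ref{lem:ext} and Bott's theorem, $h^i(M(w^{-1}\cdot\mu))=0$ for $i<\ell(w)$. The second assertion for $w$ now follows from the exact sequence
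$$h^{i-1}(R)\longrightarrow h^i(\Mb(w^{-1}\cdot\mu))\longrightarrow h^i(M(w^{-1}\cdot\mu)).\qedhere$$
\end{proof}

\subsection{Branching of simple modules}
Let $\iota\colon G\to\hat G$ and $f\colon X\to\hat X$ be as in \S\ref{sec:verma}. Suppose that $\ell(w)=\ell(\hat w)=d$, and put $\lambda=w^{-1}\cdot\mu$ and $\hat\lambda=\hat w^{-1}\cdot\hat\mu$.

\begin{theorem}\label{thm:simple}
If $\int_Xf^*[\hat\Omega_{\hat w}]\cdot[X_w]\neq0$, then
$$\mult(V_\mu,V_{\hat\mu})\leq\dim\Hom_{\gl}\bigl(M(\lambda),\Mb(\hat\lambda)\bigr).$$
\end{theorem}

\begin{proof}
Let $S$ be the space of $B$-eigenvectors of weight $\lambda$ in $M(\hat\lambda)$, and let $R\subset M(\hat\lambda)$ be the maximal proper $\hat\gl$-submodule. By \S\ref{sec:verma} and Theorem III(\emph{b}), the map $u\mapsto\Theta(D^u)$ is a surjection from $S$ onto $\Hom_G(V_{\hat\mu}^*,V_\mu^*)$. The quotient $S/(S\cap R)$ embeds in $\Hom_{\gl}(M(\lambda),\Mb(\hat\lambda))$. It therefore suffices to show that $\Theta(D^u)=0$ for $u\in S\cap R$.

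Let $N\subseteq R$ be the finite-dimensional $\hat B$-module generated by $u$. The inclusion of $N$ extends to $\hat\gl$-homomorphisms
$$\Ind N\longrightarrow R\longrightarrow M(\hat\lambda).$$
Their composite defines a map $A\colon L_{\hat\lambda}\to\Nsh$ of sheaves on $\hat X$. By Lemma \ref{lem:ext} for $\hat G$, the map that $A$ induces on $H^d$ factors through $h^d(R)$. This group is zero by Lemma \ref{lem:radical}.

By \eqref{eq:Du}, the operator $D^u$ is $f^{-1}A$ followed by the map $f^{-1}\Nsh\to L_\lambda$, $\tau\mapsto\tau(u)\circ\iota$. Hence $\Theta(D^u)=0$.
\end{proof}

\subsection{Proof of Theorem IV}
The first inequality is Theorem \ref{thm:simple} for the diagonal homomorphism $G\to G^k$. Indeed, the simple module of highest weight $(\lambda_1,\ldots,\lambda_k)$ for $\gl^{\oplus k}$ is $\Mb(\lambda_1)\otimes\cdots\otimes\Mb(\lambda_k)$.

For the second, put $K=\Mb(\lambda_2)\otimes\cdots\otimes\Mb(\lambda_k)$. Let $x$ be a nonzero singular vector of weight $\lambda$ in $\Mb(\lambda_1)\otimes K$. Write $x=\sum_\nu x_\nu$ with $x_\nu\in\Mb(\lambda_1)_\nu\otimes K_{\lambda-\nu}$, and choose $\nu$ maximal with $x_\nu\neq0$.

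Let $e_\alpha$ be a root vector for a simple root $\alpha$. By maximality, the component of $e_\alpha x=0$ in $\Mb(\lambda_1)_{\nu+\alpha}\otimes K$ is $(e_\alpha\otimes1)x_\nu$. Thus $x_\nu$ is singular for the action on the first factor. Since $\Mb(\lambda_1)$ is simple, $\nu=\lambda_1$. So $x\mapsto x_{\lambda_1}$ embeds the space of singular vectors of weight $\lambda$ in $K_{\lambda-\lambda_1}$.\qed

\subsection{Comments}\leavevmode

\smallskip
\noindent{\bf 1.} Replacing the simple modules in the last term of Theorem IV by Verma modules gives a weaker bound. It is the number of ways to write $\sum\lambda_i-\lambda$ as a sum of positive roots, each available in $k-1$ colours. Suppose that the inversion set of $w$ is the disjoint union of the inversion sets of the $w_i$. Then $\sum\lambda_i-\lambda=\sum w_i^{-1}\mu_i-w^{-1}\mu$, and this weaker bound is the one stated in the introduction of \cite{DR}.

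\smallskip
\noindent{\bf 2.} If $c\neq0$ and $V_\mu$ occurs in the tensor product, Theorem IV gives $\sum\lambda_i-\lambda\geq0$. Apply this to $(m\mu_1,\ldots,m\mu_k,m\mu)$ and let $m\to\infty$. We find that $\sum w_i^{-1}\mu_i-w^{-1}\mu$ lies in the cone spanned by the positive roots, which are the inequalities of Berenstein and Sjamaar \cite{BeSj}. In our setting they express the fact that an invariant differential operator cannot raise weights.

\end{document}
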